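\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\pp{\mathbb{P}}
\def\ddb{i\partial\bar\partial}
\def\im{\mathrm{Im}\,}
\def\re{\mathrm{Re}\,}
\def\co{\mathrm{co}}
\def\sm{\mathrm{sm}}

\begin{document}

\title{\textbf{Type IIA Structures and Conifold Transitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T-duality turns conformally balanced metrics into Type IIA structures on symplectic six-manifolds. We prove the mirror of the Fu-Li-Yau theorem on balanced metrics: Type IIA structures persist through symplectic conifold transitions along special Lagrangian spheres, and through symplectic smoothings of nodes. It follows that the symplectic Calabi-Yau manifolds of Smith-Thomas-Yau are Type IIA. We also connect a projective Calabi-Yau threefold to a simply connected Type IIA manifold with $b_3=0$.
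\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact symplectic manifold of real dimension six. We study the following system for a real 3-form $\varphi$:
\begin{equation}\label{iia}
d\varphi=0,\qquad \omega\wedge\varphi=0,\qquad \varphi>0.
\end{equation}
Here $\varphi>0$ means that $\varphi=\im\Omega$, where $\Omega$ is a nowhere vanishing $(3,0)$-form for an $\omega$-compatible almost complex structure $J$. Integrability of $J$ is not required. Following \cite{FPPZ}, we call $(\omega,\varphi)$ a \emph{Type IIA structure}. Those with $|\varphi|$ constant are also known as symplectic half-flat structures. A K\"ahler form and a holomorphic volume form always give a solution of (\ref{iia}).

The system (\ref{iia}) is the mirror of the conformally balanced equation $d(\|\Omega\|_\omega\,\omega^2)=0$ of the Hull-Strominger system. Fei and Picard \cite{FP} applied T-duality to the Anomaly flow in order to learn what the mirror of that geometry looks like. Starting from conformally K\"ahler data, they arrived at the dual Anomaly flow. For general semi-flat data, the T-dual of a conformally balanced metric is a Type IIA structure, by work of Lau-Tseng-Yau \cite{LTY} recalled in \S\ref{semiflat}. These structures evolve by the Type IIA flow of Fei-Phong-Picard-Zhang \cite{FPPZ}, which reduces to the dual Anomaly flow when $J$ is integrable.

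On the complex side, the central existence theorem is due to Fu, Li and Yau \cite{FLY}. Take disjoint $(-1,-1)$-curves in a K\"ahler Calabi-Yau threefold which satisfy a homology relation with all coefficients nonzero. By Friedman and Tian \cite{Fr,Ti}, the curves can be contracted and the nodes smoothed. Fu, Li and Yau proved that the resulting threefolds are balanced, although in general they are not K\"ahler. This is the starting point for the study of the Hull-Strominger system across conifold transitions; see \cite{CPY}.

The mirror surgery was introduced by Smith, Thomas and Yau \cite{STY}. One collapses disjoint Lagrangian 3-spheres $L_1,\dots,L_k\subset X$ to nodes and takes a small resolution of each node. The result is a \emph{conifold transition} $Y$ of $X$, containing exceptional 2-spheres $C_1,\dots,C_k$. They proved that one of the $2^k$ transitions has a symplectic form making the $C_i$ symplectic if and only if
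\begin{equation}\label{good}
\sum_{i=1}^k\lambda_i[L_i]=0\quad\text{in }H_3(X,\rr)\quad\text{for some }\lambda_1,\dots,\lambda_k\neq0.
\end{equation}
This is the mirror of the Friedman-Tian theorem. The role of such manifolds in non-K\"ahler mirror symmetry is discussed in \cite{CKT,TY12}.

The mirror of the Fu-Li-Yau theorem should assert that $Y$ solves (\ref{iia}). To our knowledge, no result of this kind has appeared. The compact non-K\"ahler solutions in \cite{CT,TV,PR2,FPPZ,CGKM} live on quotients of homogeneous spaces and have infinite fundamental group. Moreover, the method of \cite{FLY} depends on the convexity of the cone of positive $(2,2)$-forms. Positive 3-forms do not form a convex set, since $-\varphi$ is positive whenever $\varphi$ is.

Holomorphic curves are mirror to special Lagrangians. We call a Lagrangian $L$ \emph{special} if $\varphi|_L=0$. Our main result is the following.

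\begin{thm}\label{main}
Let $(X,\omega,\varphi)$ be a compact Type IIA manifold with $b_1(X)=0$, and let $L_1,\dots,L_k$ be disjoint special Lagrangian spheres. Some conifold transition $Y$ of $X$ along the $L_i$ carries a Type IIA structure making the $C_i$ symplectic if and only if (\ref{good}) holds.

More precisely, assume (\ref{good}) and fix a neighborhood $U$ of $\bigcup L_i$. Then $Y$ carries Type IIA structures $(\omega_\varepsilon,\varphi_\varepsilon)$, for all small $\varepsilon>0$, with the following properties.

\noindent (a) On a fixed neighborhood of $C_i$, the structure is the K\"ahler Ricci-flat structure of Candelas-de la Ossa for which $C_i$ has area $\varepsilon|\lambda_i|$.

\noindent (b) As $\varepsilon\to0$, the structures converge smoothly to $(\omega,\varphi)$ on $X\setminus U$.
\end{thm}

We do not assume that $X$ is K\"ahler, nor that the spheres are small or round. The assumption that they are special is necessary if the transition is to pass through a Type IIA conifold (Proposition \ref{conifold}). In the opposite direction there is no obstruction.

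\begin{thm}\label{smoothing}
Let $(X_0,\omega)$ be a compact K\"ahler threefold whose singularities are nodes, with a nowhere vanishing holomorphic 3-form $\Omega$ on its smooth part. Let $X$ be the manifold obtained by replacing each node by a vanishing 3-sphere. Then $X$ carries a Type IIA structure for which all the vanishing spheres are special Lagrangian. It can be taken equal to $(\omega,\im\Omega)$ outside any given neighborhood of the spheres.
\end{thm}

This holds even when $X_0$ has no complex smoothing. Combining the two theorems gives a statement with no hypothesis on special Lagrangians.

\begin{cor}\label{nodal}
In Theorem \ref{smoothing}, suppose that $b_1(X)=0$. Choose any set of nodes whose vanishing spheres satisfy (\ref{good}). Resolve these nodes as in \cite{STY} and smooth the others. The resulting manifold is Type IIA. In particular, the symplectic Calabi-Yau manifolds with $b_3=2$ and $2\le b_2\le25$ constructed in \cite{STY} admit Type IIA structures.
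\end{cor}

The transitions of Theorem \ref{main} can leave the K\"ahler category.

\begin{thm}\label{example}
There is a simply connected projective Calabi-Yau threefold containing nine disjoint special Lagrangian spheres which satisfy (\ref{good}), such that the transition $Y$ is simply connected with $b_2(Y)=35$ and $b_3(Y)=0$. Thus $Y$ is Type IIA but has no K\"ahler structure with $c_1=0$.
\end{thm}

Smith, Thomas and Yau asked whether their surgery can reach $b_3=0$. Simply connected symplectic manifolds with $c_1=0$ and $b_3=0$ were later built by Fine and Panov \cite{FiP1,FiP2}, who used hyperbolic orbifolds instead. Like \cite{FLY}, our theorems produce the underlying geometry only. We do not solve the Type IIA equation with sources.

Convexity is replaced in our argument by flexibility. We show that the germ of $\varphi$ along a special Lagrangian can be exchanged for any other germ making it special with the same orientation, by an exact modification with small support (Theorem \ref{germ}). The cutoff step is an instance of Gromov's local flexibility principle, in the form developed by B\"ar and Hanke \cite{BH}. It lets us make $\varphi$ invariant under $SO(4)$ near each sphere, and for invariant forms the problem is elementary. Invariant symplectic half-flat structures on $TS^3$ were studied earlier by Podest\`a and Raffero \cite{PR1}.

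The plan of the paper is as follows. Section \ref{sec2} recalls the T-duality behind (\ref{iia}) and introduces potentials for closed primitive 3-forms. Section \ref{sec3} proves the flexibility theorem. Theorems \ref{main} and \ref{smoothing} are proved in Section \ref{sec4}. Section \ref{sec5} treats the examples and the consequences for the Type IIA flow.

\section{Type IIA Structures and T-Duality}\label{sec2}

\subsection{Positive 3-forms}

We recall some linear algebra from \cite{Hi,FPPZ}. On $\rr^6$, the imaginary parts of complex volume forms fill out an open subset of $\Lambda^3$. Such a form $\varphi=\im\Omega$ determines the complex structure $J$ smoothly, up to sign. A real 2-form $\omega$ has type $(1,1)$ exactly when $\omega\wedge\varphi=0$, in which case $\varphi$ is called \emph{primitive}. Consequently:

\begin{itemize}
\item positivity is an open condition on pairs $(\omega,\varphi)$ with $\omega\wedge\varphi=0$;
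\item a positive pair determines $J$ and $\Omega$ smoothly.
\end{itemize}

The convention in \cite{FPPZ} is $\varphi=\re\Omega$, which differs from ours by multiplying $\Omega$ by $i$. On a special Lagrangian, $\re\Omega$ restricts to a volume form. Hence $\varphi$ induces an orientation on it.

\subsection{Semi-flat manifolds}\label{semiflat}

This subsection serves only as motivation. Let $B$ be a special integral affine 3-manifold with affine coordinates $x^j$ and a Riemannian metric $g$. Put $\sigma^{jk}=(\det g)^{1/2}g^{jk}$. The semi-flat metric $\frac i2g_{jk}dz^j\wedge d\bar z^k$ on the torus bundle $TB/\Lambda$ is conformally balanced exactly when $\partial_k\sigma^{jk}=0$. On the dual bundle $T^*B/\Lambda^*$, take $\omega=dx^j\wedge dy_j$ and
\[
\varphi=\sigma^{jk}\,dy_j\wedge\iota_{\partial_k}(dx^1\wedge dx^2\wedge dx^3)-dy_1\wedge dy_2\wedge dy_3 .
\]
At any point, a unimodular linear change of coordinates gives $\sigma^{jk}=c\,\delta^{jk}$. Then $\varphi=c^{3/2}\,\im\bigwedge_j(dx^j+ic^{-1/2}dy_j)$, so $\varphi$ is positive. It is closed exactly when $\partial_k\sigma^{jk}=0$. Thus the conformally balanced equation and (\ref{iia}) are T-dual \cite{LTY}.

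\subsection{Potentials}

In dimension six, wedging with $\omega$ is an isomorphism from 2-forms to 4-forms. We write $\Gamma/\omega$ for the 2-form whose product with $\omega$ is $\Gamma$. For a 3-form $\eta$, define
\[
D\eta=d\big((d\eta)/\omega\big).
\]
Then $D\eta$ is exact, and $\omega\wedge D\eta=dd\eta=0$. This second order operator is closely related to the operator $dd^\Lambda$ of Tseng and Yau \cite{TY1}, and it plays the role of $\ddb$.

Let $L\subset X$ be a compact submanifold. We identify a tubular neighborhood of $L$ with a disc bundle, and let $r$ be the fiberwise norm.

\begin{lem}\label{poincare}
Let $\psi$ be a closed primitive 3-form on the tubular neighborhood whose pullback to $L$ is zero. Then $\psi=D\eta$ for a smooth 3-form $\eta=O(r^2)$. The form $\eta$ depends linearly on $\psi$, and smoothly on any parameters.
\end{lem}

\begin{proof}
Let $m_t$ be fiberwise multiplication by $t$, let $R$ be the radial vector field, and put
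\[
H\psi=\int_0^1t^{-1}m_t^*(\iota_R\psi)\,dt.
\]
If a form is closed and pulls back to zero on $L$, then $H$ gives a primitive of it. Moreover, $H$ raises the order of vanishing along $L$ by one. Hence $a=H\psi$ satisfies $da=\psi$ and $a=O(r)$. The 4-form $\omega\wedge a$ is closed because $\psi$ is primitive, and it vanishes along $L$. So $\eta=H(\omega\wedge a)$ is $O(r^2)$, and $(d\eta)/\omega=a$.
\end{proof}

\section{Flexibility along Special Lagrangians}\label{sec3}

In this section $\omega$ is fixed and $\varphi$ is a solution of (\ref{iia}).

\subsection{Cutting off a deformation}

\begin{lem}\label{cutoff}
Let $L$ be a compact submanifold. Let $\varphi_s$, $0\le s\le1$, be a smooth family of closed primitive 3-forms near $L$ with $\varphi_0=\varphi$. Assume that each $\varphi_s$ is positive at the points of $L$, and that its pullback to $L$ does not depend on $s$. Then there is a 3-form $\eta$, supported in any given neighborhood of $L$, such that $\varphi+D\eta$ is positive on $X$ and equals $\varphi_1$ near $L$.
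\end{lem}

\begin{proof}
Choose $\delta$ so small that $\{r\le\delta\}$ lies in the given neighborhood and all the $\varphi_s$ are positive on it. Lemma \ref{poincare} gives a smooth family $\eta_s=O(r^2)$ with $\eta_0=0$ and $D\eta_s=\varphi_s-\varphi$. On $\{r\le\delta\}$ we have, uniformly in $s$,
\begin{equation}\label{orders}
|\partial_s\eta_s|+|\partial_s^2\eta_s|\le Cr^2,\qquad|\nabla\partial_s\eta_s|\le Cr .
\end{equation}

Fix a smooth function $b:\rr\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\epsilon<1$ set $\tau=b(\epsilon\log(\delta/r))$. Then $\tau=1$ near $L$, $\tau=0$ for $r\ge\delta$, and
\[
|\nabla\tau|\le C\epsilon r^{-1},\qquad|\nabla^2\tau|\le C\epsilon r^{-2}.
\]
Define $\eta(x)=\eta_{\tau(x)}(x)$, extended by zero. Since $D$ is a linear operator of order two with smooth coefficients, the chain rule and (\ref{orders}) give
\[
\big|(\varphi+D\eta)(x)-\varphi_{\tau(x)}(x)\big|\le C\big(r^2|\nabla^2\tau|+r^2|\nabla\tau|^2+r|\nabla\tau|\big)\le C\epsilon .
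\]
The constants do not depend on $\epsilon$. The values $\varphi_s(x)$ with $r(x)\le\delta$ form a compact set of positive forms, and $\varphi+D\eta$ is primitive. It is therefore positive when $\epsilon$ is small. Near $L$ we have $\eta=\eta_1$.
\end{proof}

\subsection{Prescribing the germ}

Now let $L$ be Lagrangian. Let $F\to L$ be the bundle of primitive 3-forms on $TX|_L$ which restrict to zero on $TL$.

\begin{lem}\label{symbol}
There is a linear operator, preserving smooth dependence on parameters, which assigns to each section $\rho$ of $F$ a 3-form $\eta$ near $L$ with $D\eta=\rho$ at the points of $L$.
\end{lem}

\begin{proof}
Let $N^*$ be the conormal bundle. A 3-form $\eta$ vanishing to second order along $L$ has a leading term $q$, which is a section of $\mathrm{Sym}^2N^*\otimes\Lambda^3T^*X$. Every section $q$ arises in this way, from a form which is quadratic on the fibers. Along $L$ we have $D\eta=2\Sigma(q)$, where
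\[
\Sigma(\xi^2\otimes\Theta)=\xi\wedge\big((\xi\wedge\Theta)/\omega\big).
\]
The map $\Sigma$ takes values in $F$. It suffices to show that it is onto, for then we may choose a smooth right inverse.

At a point of $L$, choose a Darboux coframe with $\omega=\sum dx_j\wedge dy_j$ and $N^*$ spanned by the $dy_j$. Grading by the number of factors $dy_j$ gives $F=F_1\oplus F_2\oplus F_3$, with summands of dimensions $6$, $6$, $1$. The group $GL(3,\rr)$ acts by changing the coframe. Up to powers of the determinant, the summands are $\mathrm{Sym}^2\rr^3$, its dual, and the trivial representation. In particular they are irreducible. The image of $\Sigma$ is invariant, so we need only find a nonzero element of the image in each summand.

Let $\kappa$ be one of the forms $dx_2\wedge dx_3$, $dx_2\wedge dy_3$, $dy_2\wedge dy_3$. Then $\omega\wedge\kappa=dx_1\wedge dy_1\wedge\kappa$, and therefore
\[
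\Sigma\big(dy_1^2\otimes(dx_1\wedge\kappa)\big)=-dy_1\wedge\kappa .
\]
These three forms lie in $F_1$, $F_2$ and $F_3$ respectively.
\end{proof}

\begin{thm}\label{germ}
Let $L$ be a compact special Lagrangian in $(X,\omega,\varphi)$. Let $\varphi'$ be a solution of (\ref{iia}) defined near $L$, for which $L$ is special with the same induced orientation. Then there is a 3-form $\eta$, supported in any given neighborhood of $L$, such that $\varphi+D\eta$ solves (\ref{iia}) on $X$ and equals $\varphi'$ near $L$.
\end{thm}

\begin{proof}
Let $x\in L$. A positive form in $F_x$ is the same as a pair consisting of a compatible complex structure $J$ on $T_xX$ and a nonzero element of $\Lambda^3T_x^*L$. Indeed, $T_xX=T_xL\oplus JT_xL$, and $\Omega$ is the complex linear extension of its real restriction to $T_xL$. Compatible complex structures form a contractible space, as do volume forms with a given orientation. Hence there is a smooth path $\psi_s$ of positive sections of $F$ from the values of $\varphi$ along $L$ to the values of $\varphi'$.

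Along $L$ put $\rho_s=\psi_s-(1-s)\varphi-s\varphi'$. This is a section of $F$, and $\rho_0=\rho_1=0$. Let $\eta_s$ be the form assigned to $\rho_s$ by Lemma \ref{symbol}, so that $\eta_0=\eta_1=0$. The forms
\[
\varphi_s=(1-s)\varphi+s\varphi'+D\eta_s
\]
are closed and primitive, and they join $\varphi$ to $\varphi'$. Along $L$ they equal $\psi_s$, so they are positive there and pull back to zero. Lemma \ref{cutoff} completes the proof.
\end{proof}

\section{Conifold Transitions}\label{sec4}

\subsection{Invariant structures on $T^*S^3$}

Write $T^*S^3=\{(x,y)\in\rr^4\times\rr^4:|x|=1,\ x\cdot y=0\}$, with $\omega=\sum dx_j\wedge dy_j$. Away from the zero section put $p=|y|$ and $v=y/p$. Complete $x,v$ locally to an oriented orthonormal frame $(x,v,e_1,e_2)$, and set
\[
\theta_0=v\cdot dx,\qquad\theta_a=e_a\cdot dx,\qquad\nu_a=e_a\cdot dv\qquad(a=1,2).
\]
The 2-forms
\[
\alpha=\theta_1\wedge\theta_2,\qquad\beta=\nu_1\wedge\nu_2,\qquad\gamma=\theta_1\wedge\nu_2+\nu_1\wedge\theta_2
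\]
do not depend on the choice of $e_1,e_2$. Modulo the connection form $e_2\cdot de_1$, which drops out of the formulas below, we have $d\theta_a=\theta_0\wedge\nu_a$ and $d\nu_a=-\theta_0\wedge\theta_a$. It follows that
\begin{equation}\label{structure}
d\theta_0=\sum_a\nu_a\wedge\theta_a,\qquad d\alpha=-d\beta=\theta_0\wedge\gamma,\qquad d\gamma=2\theta_0\wedge(\beta-\alpha).
\end{equation}
Also $d\theta_0\wedge\gamma=0$, and
\[
\omega=-d(p\theta_0)=\theta_0\wedge dp+p\sum_a\theta_a\wedge\nu_a .
\]

Call a triple $(u,w,s)$ of functions of $p$ \emph{admissible} if $u,w,s>0$ and $s'=u+w$. To such a triple we associate the 3-form
\begin{equation}\label{ansatz}
\varphi=dp\wedge(u\alpha-w\beta)+s\,\theta_0\wedge\gamma .
\end{equation}
By (\ref{structure}), $d\varphi=(s'-u-w)\,dp\wedge\theta_0\wedge\gamma=0$. With $m=\sqrt{w/u}$ and $\ell=um/s$, we have
\begin{equation}\label{positive}
\varphi=\frac sm\,\im\big[(\theta_0+i\ell\,dp)\wedge(\theta_1+im\nu_1)\wedge(\theta_2+im\nu_2)\big].
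\end{equation}
The three factors define a complex structure compatible with $\omega$. So every admissible triple gives a solution of (\ref{iia}) away from the zero section. We shall use two of them.

\medskip
\noindent\emph{The smooth model.} The triple $(1,3p^2,p+p^3)$ gives
\[
\varphi_\sm=d(p\alpha-p^3\beta)=\tfrac12\,d\sum\epsilon_{ijkl}\,x_iy_j\,(dx_k\wedge dx_l-dy_k\wedge dy_l).
\]
The last expression is smooth on all of $T^*S^3$. At a point of the zero section, in an oriented orthonormal basis of $T_xS^3$, it equals
\[
\sum_{\rm cyclic}dy_1\wedge dx_2\wedge dx_3-3\,dy_1\wedge dy_2\wedge dy_3=\frac1{\sqrt3}\,\im\bigwedge_{j=1}^3(dx_j+i\sqrt3\,dy_j).
\]
Hence $\varphi_\sm$ solves (\ref{iia}) on $T^*S^3$, and the zero section is special.

\medskip
\noindent\emph{The cone model.} The triple $(\frac34p^{1/2},\frac34p^{1/2},p^{3/2})$ gives a form $\varphi_\co$. The map $z=p^{3/4}(x+iv)$ identifies $T^*S^3\setminus S^3$ with the smooth part of the node $Q=\{\sum z_j^2=0\}\subset\cc^4$. We compute
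\[
dz=p^{3/4}\Big[-i\Big(\theta_0+\frac{3i\,dp}{4p}\Big)(x+iv)+\sum_a(\theta_a+i\nu_a)e_a\Big].
\]
So the complex structure in (\ref{positive}) is that of $Q$. By (\ref{structure}), $\varphi_\co=\im\Omega_\co$, where
\[
\Omega_\co=p^{3/2}\Big(\theta_0+\frac{3i\,dp}{4p}\Big)\wedge(\alpha-\beta+i\gamma)=\frac i2\,d\big(p^{3/2}(\alpha-\beta+i\gamma)\big).
\]
Thus $\Omega_\co$ is a holomorphic volume form on $Q\setminus0$, homogeneous of degree two in $z$. Moreover $\omega=\ddb f_0$ with $f_0=\frac32p=\frac32(|z|^2/2)^{2/3}$. This is the Ricci-flat cone metric of \cite{CO}.

\begin{lem}\label{interpolate}
Let $T_0$ and $T_1$ be admissible triples on $(0,\delta]$. There is an admissible triple equal to a positive constant multiple of $T_0$ near $0$, and to $T_1$ near $\delta$.
\end{lem}

\begin{proof}
Write $T_j=(u_j,w_j,s_j)$. Choose $c>0$ with $c\,s_0(\delta/3)<s_1(2\delta/3)$. There is a smooth function $s$ with $s'>0$ which equals $c\,s_0$ on $(0,\delta/3]$ and $s_1$ on $[2\delta/3,\delta]$. By a partition of unity, choose $u$ with $0<u<s'$, equal to $c\,u_0$ near $0$ and to $u_1$ near $\delta$. Set $w=s'-u$.
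\end{proof}

\subsection{Type IIA conifolds}

A \emph{Type IIA conifold} is a compact space $X_0$ which is a Type IIA manifold away from finitely many points, called nodes. We require each node to have a punctured neighborhood isomorphic to $(\{0<p<\delta\},\omega,c\,\varphi_\co)$ for some $c,\delta>0$. Gluing in the zero section of $T^*S^3$ at each node gives a symplectic manifold with a collection of Lagrangian spheres.

\begin{prop}\label{conifold}
Let $L_1,\dots,L_k$ be disjoint Lagrangian spheres in a compact symplectic six-manifold $(X,\omega)$. The following are equivalent.

\noindent (i) There is a solution $\varphi$ of (\ref{iia}) on $X$ for which every $L_i$ is special.

\noindent (ii) There is a solution $\varphi_0$ of (\ref{iia}) on $X\setminus\bigcup L_i$ which equals a positive multiple of $\varphi_\co$ in a Weinstein chart around each $L_i$. That is, collapsing the $L_i$ gives a Type IIA conifold.

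\noindent Given either form, the other can be chosen to agree with it outside any given neighborhood of $\bigcup L_i$.
\end{prop}

\begin{proof}
Assume (i). By Weinstein's theorem, a neighborhood of $L_i$ is symplectomorphic to a neighborhood of the zero section of $T^*S^3$. We choose the identification so that $\varphi$ and $\varphi_\sm$ induce the same orientation on $L_i$. By Theorem \ref{germ}, we may modify $\varphi$ near $L_i$ so that it equals $\varphi_\sm$ on $\{p\le\delta\}$ for some small $\delta$. On this set apply Lemma \ref{interpolate}, with $T_0$ the cone triple and $T_1$ the smooth triple. This gives (ii).

For the converse, apply Lemma \ref{interpolate} with the two triples exchanged, keeping the given multiple of the cone triple. The new form is a positive multiple of $\varphi_\sm$ near $L_i$. It therefore extends over $L_i$ and makes it special.
\end{proof}

\subsection{Resolving the nodes}

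Let $W^\pm\to Q$ be the two small resolutions. Each is the total space of $\mathcal O(-1)^{\oplus2}$ over $\pp^1$. Let $\vartheta_\pm$ be the pullback to $W^\pm$ of the Fubini-Study form of area one. We use three standard facts.

First, $\Omega_\co$ extends to a nowhere vanishing holomorphic form on $W^\pm$, because the exceptional curve has codimension two.

Second, $\vartheta_+$ and $\vartheta_-$ represent opposite generators of $H^2(Q\setminus0,\zz)=\zz$. This follows from the Gysin sequence of the $\cc^*$-bundle $Q\setminus0\to\pp^1\times\pp^1$.

Third, Candelas and de la Ossa \cite{CO} found, for each $a>0$, a function $f_a$ of $|z|^2$ such that
\[
a\vartheta_\pm+\ddb f_a
\]
is a K\"ahler form on $W^\pm$ for which $\Omega_\co$ has constant norm. As $a\to0$, we have $f_a\to f_0$ smoothly on compact subsets of $Q\setminus0$, after normalizing the additive constant; see also \cite{FLY}.

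\begin{proof}[Proof of Theorem \ref{main}]
The relation (\ref{good}) is necessary already for the symplectic form, by \cite[Theorem 2.9]{STY}. Assume that it holds, and put $X^\circ=X\setminus\bigcup L_i$. Proposition \ref{conifold} gives a solution $\varphi_0$ on $X^\circ$ which equals $\varphi$ outside $U$. Moreover $(\omega,\varphi_0)=(\ddb f_0,c_i\,\im\Omega_\co)$ on a punctured neighborhood $N_i\subset Q\setminus0$ of the $i$-th node. We may take $N_i=\{0<p<\delta\}$.

\medskip
\noindent\emph{Step 1: the symplectic form.} This step follows \cite{STY}. In the exact sequence
\[
H^2(X^\circ,\rr)\to H^3(X,X^\circ;\rr)\cong\rr^k\to H^3(X,\rr),
\]
the first map records the periods on the 2-spheres linking the $L_i$. The second sends $(\lambda_i)$ to the Poincar\'e dual of $\sum\lambda_i[L_i]$. By (\ref{good}), there is a closed 2-form $\vartheta$ on $X^\circ$ whose periods on these spheres are the $\lambda_i$.

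On $N_i$ the class of $\vartheta$ is that of $|\lambda_i|\vartheta_\pm$ for exactly one choice of sign. We resolve the $i$-th node by the corresponding $W^\pm$, and this defines $Y$. After adding an exact form to $\vartheta$ and shrinking $N_i$, we may assume $\vartheta=|\lambda_i|\vartheta_\pm$ on $N_i$.

Let $\chi_i$ be a cutoff function equal to $1$ near the $i$-th node and to $0$ near and beyond the outer boundary of $N_i$. Set
\[
\omega_\varepsilon=\omega+\varepsilon\vartheta+\sum_i\ddb\big(\chi_i\,(f_{\varepsilon|\lambda_i|}-f_0)\big).
\]
On a fixed neighborhood of the $i$-th node this is the Candelas-de la Ossa form, so it extends as a K\"ahler form over $C_i$. On compact subsets of $X^\circ$ it converges smoothly to $\omega$. Hence $\omega_\varepsilon$ is symplectic on $Y$ for small $\varepsilon$.

\medskip
\noindent\emph{Step 2: the 3-form.} The form $\varphi_0$ extends over each $C_i$ as $c_i\,\im\Omega_\co$. It remains to make it primitive for $\omega_\varepsilon$. On $N_i$, the product of $\varphi_0$ with any $(1,1)$-form vanishes. Therefore
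\[
\omega_\varepsilon\wedge\varphi_0=\varepsilon\,\vartheta\wedge\varphi_0,
\]
and $\vartheta\wedge\varphi_0$ is a closed 5-form with compact support in $X^\circ$. Since the $L_i$ have codimension three, Poincar\'e duality gives
\[
H^5_c(X^\circ,\rr)\cong H_1(X^\circ,\rr)\cong H_1(X,\rr)=0 .
\]
So $\vartheta\wedge\varphi_0=d\Gamma$ for a 4-form $\Gamma$ with compact support in $X^\circ$, independent of $\varepsilon$. Define
\[
\varphi_\varepsilon=\varphi_0-\varepsilon\,d(\Gamma/\omega_\varepsilon).
\]
This form is closed, and $\omega_\varepsilon\wedge\varphi_\varepsilon=\varepsilon\,d\Gamma-\varepsilon\,d\Gamma=0$.

On a fixed neighborhood of the $C_i$ we have $\Gamma=0$ and $\chi_i=1$. There $(\omega_\varepsilon,\varphi_\varepsilon)$ is the Candelas-de la Ossa structure, and in particular it is positive. On the complement of this neighborhood, $(\omega_\varepsilon,\varphi_\varepsilon)$ converges smoothly to the positive pair $(\omega,\varphi_0)$. By openness of positivity, it solves (\ref{iia}) on $Y$ for small $\varepsilon$. Properties (a) and (b) hold by construction.
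\end{proof}

\subsection{Smoothing the nodes}

\begin{proof}[Proof of Theorem \ref{smoothing}]
By Proposition \ref{conifold}, it suffices to turn $(X_0,\omega,\im\Omega)$ into a Type IIA conifold by a change near the nodes. Identify a neighborhood of a node with a neighborhood of $0$ in $Q$.

We first normalize $\Omega$. Write $\Omega=h\,\Omega_\co$. Since $Q$ is normal, both $h$ and $1/h$ extend holomorphically over $0$. Let $E$ be the holomorphic Euler vector field, and put
\[
g(z)=2\int_0^1t\,h(tz)\,dt .
\]
Then $g(0)\ne0$ and $g+\frac12Eg=h$. The map $\Phi(z)=\sqrt{g(z)}\,z$ is a local automorphism of $(Q,0)$. The 2-form $\Theta=\frac12\iota_E\Omega_\co$ satisfies $d\Theta=\Omega_\co$ and $\iota_E\Theta=0$, and it is homogeneous of degree two. Hence $\Phi^*\Theta=g\Theta$, and
\[
\Phi^*\Omega_\co=d(g\Theta)=(g+\tfrac12Eg)\,\Omega_\co=\Omega .
\]
So we may assume that $\Omega=\Omega_\co$.

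Near the node, $\omega=\ddb\rho$ with $\rho$ the restriction of a smooth strictly plurisubharmonic function on $\cc^4$. After subtracting a pluriharmonic polynomial, we have $\rho(0)=0$ and $\rho>0$ on a small sphere about $0$. For small $c>0$, the function $c(f_0+1)$ is less than $\rho$ on this sphere and greater than $\rho$ near $0$. Inside the sphere, replace $\rho$ by a regularized maximum of the two functions \cite[Lemma I.5.18]{De}. This gives a K\"ahler form on the smooth part which equals $c\,\ddb f_0$ near the node. Rescaling $z$ by a positive constant, we obtain the model $(\ddb f_0,c'\varphi_\co)$ with $c'>0$.
\end{proof}

\section{Examples}\label{sec5}

\subsection{Nodal Calabi-Yau threefolds}

\begin{proof}[Proof of Corollary \ref{nodal}]
Theorem \ref{smoothing} gives a Type IIA structure on $X$ for which all the vanishing spheres are special. Apply Theorem \ref{main} to the chosen spheres. As in \cite{STY}, the small resolutions are determined by the signs of the $\lambda_i$.

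The manifolds of \cite{STY} with $b_3=2$ and $2\le b_2\le25$ are transitions of the quintic threefold along subsets of the vanishing spheres of the nodal quintic
\[
x_0^5+\dots+x_4^5=5x_0x_1x_2x_3x_4 .
\]
They are therefore of the stated form.
\end{proof}

Theorem \ref{smoothing} also applies when $X_0$ is K\"ahler and is obtained from a K\"ahler Calabi-Yau threefold by contracting homologically independent $(-1,-1)$-curves. Such an $X_0$ has no complex smoothing \cite{Fr}. Symplectic smoothings of this kind are the subject of \cite{CKT}.

\subsection{A fiber product of Hesse pencils}

We now prove Theorem \ref{example}. Fiber products of rational elliptic surfaces were introduced by Schoen \cite{Sc}, and their Lagrangian spheres were considered in \cite{STY}. To make the spheres special we use a torus action, as in \cite{Gr}.

\medskip
\noindent\emph{The threefold.} Let $f:S\to\pp^1$ be the rational elliptic surface
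\[
x^3+y^3+z^3=3t\,xyz,\qquad f=t .
\]
Its singular fibers are triangles over $1,\zeta,\zeta^2,\infty$, where $\zeta=e^{2\pi i/3}$. The fibration $-1-f$ is singular over $-2,\zeta^2,\zeta,\infty$. Put
\[
X_0=\{(m,m')\in S\times S:f(m)=-1-f(m')\},
\]
and write $t=f(m)$ on $X_0$. This threefold has 27 nodes, nine over each of $\zeta,\zeta^2,\infty$. The components of those three fibers are smooth surfaces, and each node lies on some of them. Blowing them up one at a time gives a projective small resolution $\pi:X\to X_0$. There is a $\pi$-ample line bundle which is trivial away from the three fibers.

Let $\varrho$ be the 1-form on the fibers of $f$ given by the residue of
\[
\frac{x\,dy\wedge dz-y\,dx\wedge dz+z\,dx\wedge dy}{x^3+y^3+z^3-3t\,xyz}.
\]
It generates the relative dualizing sheaf over $\cc$, and $t\varrho$ generates it near $\infty$. Let $\varrho'$ be the same form on the second factor. Then $\Omega=dt\wedge\varrho\wedge\varrho'$ is a nowhere vanishing holomorphic 3-form on $X$.

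The fibration $X\to\pp^1$ has a section, so $\pi_1(X)$ is generated by the loops in a smooth fiber $E\times E'$. The fiber product of $S$ with a section of the other factor is a copy of the simply connected surface $S$ avoiding the nodes. The loops in $E$ contract in this surface, and similarly for $E'$. So $X$ is simply connected. In particular $h^{2,0}(X)=h^{1,0}(X)=0$, and $b_2(X)$ is the Picard number.

Divisors contained in fibers contribute $1+3\cdot8+2\cdot2=29$ to the Picard number. The two generic elliptic curves have Mordell-Weil rank zero. They are not isogenous, since their places of bad reduction differ. So the generic fiber contributes $2$. The Euler characteristic of $X$ is $27+27=54$. Hence
\begin{equation}\label{betti}
b_2(X)=31,\qquad b_3(X)=2+62-54=10 .
\end{equation}

\medskip
\noindent\emph{A circle action.} Let $I=[-2,1]$, and let $\mathcal U\subset\cc$ be a convex open neighborhood of $I$ not containing $\zeta$ or $\zeta^2$. The only singular fiber of $S_{\mathcal U}=f^{-1}(\mathcal U)$ lies over $1$. Its three vanishing cycles are parallel. Their class $c$ is primitive and monodromy invariant.

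The period $\varpi(t)=\int_c\varrho$ is holomorphic and nowhere zero on $\mathcal U$. Its value at $t=1$ is $2\pi i$ times a residue of $\varrho$ at a node. Let $V$ be the vertical holomorphic vector field on $S_{\mathcal U}$ with $\varrho(V)=\varpi$. The flow of $v=V+\bar V$ has period one, so it defines a holomorphic circle action. On a smooth fiber the circle acts by translation in the direction $c$. On the triangle it rotates each component about its two nodes.

\begin{lem}\label{invariant}
There is a K\"ahler form $\omega_S$ on $S$ which is circle invariant over a neighborhood of $I$.
\end{lem}

\begin{proof}
Let $\omega_1$ be a K\"ahler form on $S$, and let $\omega_2$ be its average on $S_{\mathcal U}$. The $(0,1)$-form $\iota_V(\omega_1-\omega_2)$ is $\bar\partial$-closed. Its class lies in
\[
H^1(S_{\mathcal U},\mathcal O)=H^0(\mathcal U,R^1f_*\mathcal O),
\]
and $R^1f_*\mathcal O$ is a line bundle. On a smooth fiber $E$,
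\[
\int_E\varrho\wedge\iota_V(\omega_1-\omega_2)=\varpi\int_E(\omega_1-\omega_2)=0 .
\]
By Serre duality the class vanishes on every smooth fiber, so it is zero. Write $\iota_V(\omega_1-\omega_2)=\bar\partial h_1$. Then
\[
\mathcal L_v\omega_1=\mathcal L_v(\omega_1-\omega_2)=\ddb(2\,\im h_1).
\]
Integrating along the action gives $\omega_2=\omega_1+\ddb h$ for a real function $h$ on $S_{\mathcal U}$.

Let $0\le\chi\le1$ be a cutoff function on $\mathcal U$ equal to $1$ near $I$. The form $\omega_1+\ddb((\chi\circ f)h)$ restricts to $(1-\chi)\omega_1+\chi\omega_2>0$ on the kernel of $df$ at every point. Adding a large multiple of $f^*\omega_{FS}$ makes it K\"ahler, and it is invariant where $\chi=1$.
\end{proof}

Equip $X$ with the K\"ahler form obtained from $\pi^*(\omega_S\oplus\omega_S)$ by adding a small multiple of a curvature form of the $\pi$-ample bundle. We choose this curvature form positive on the exceptional curves and zero over a neighborhood of $I$. Put $\varphi=\im\Omega$.

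\medskip
\noindent\emph{The spheres.} Let $A$ be the area of a fiber of $f$. Over a convex neighborhood of $I$, the first homology of $S$ is generated by a loop $c^*$ in a fiber meeting $c$ once. The closed form $\iota_v\omega_S$ has period $\pm A$ on $c^*$. So there is a moment map $\mu$ with values in $\rr/A\zz$. On each fiber, including the triangle, $\mu$ identifies the space of orbits with $\rr/A\zz$. In particular it takes distinct values $\mu_1,\mu_2,\mu_3$ at the three nodes.

Let $\Delta_1,\Delta_2,\Delta_3\subset S$ be the Lefschetz thimbles of these nodes over the real segment from $1$ to a point slightly beyond $-2$. They are smooth Lagrangian discs \cite{Se}. The function $f$ is real on $\Delta_i$, and its only critical point is a nondegenerate maximum with value $1$. Symplectic parallel transport preserves $\mu$, because $v$ is vertical. So $\Delta_i$ meets each smooth fiber over the segment in the orbit $\{\mu=\mu_i\}$, and the three thimbles are disjoint. Define
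\[
L_{ij}=\{(m,m')\in\Delta_i\times\Delta_j:f(m)+f(m')=-1\},\qquad1\le i,j\le3 .
\]
The function $f(m)+f(m')$ on $\Delta_i\times\Delta_j$ has a single critical point, a nondegenerate maximum with value $2$. The set where it is at least $-1$ avoids the boundary. Hence $L_{ij}$ is a 3-sphere. The nine spheres lie over $I$, are disjoint, and are Lagrangian in $X$.

Over the interior of $I$, the tangent space of $L_{ij}$ is spanned by a lift of $\partial_t$ and the generators $v,v'$ of the two circle actions. On this basis $\Omega$ takes the value $\varpi(t)\varpi(-1-t)$. Complex conjugation on $S$ pulls $\varrho$ back to $\bar\varrho$, and over $I$ it sends $c$ to $\pm c$. So $\varpi$ is either real on all of $I$ or imaginary on all of $I$. In both cases $\varpi(t)\varpi(-1-t)$ is real. Thus every $L_{ij}$ is special. We orient it by $\re\Omega$.

\medskip
\noindent\emph{Their homology classes.} Number the $\mu_i$ in cyclic order. Let $R_i$ be the component of $f^{-1}(1)$ on which $\mu$ runs from $\mu_i$ to $\mu_{i+1}$. Consider the 4-chain
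\[
\{(m,m')\in X:\ t\in I,\ \mu(m)\in[\mu_i,\mu_{i+1}],\ m'\in\Delta_j\}.
\]
Its boundary consists of $L_{i+1,j}$ and $L_{ij}$ with opposite signs, together with $R_i\times c$ over $t=1$. There is no contribution from $t=-2$, where the circle in $\Delta_j$ shrinks to a point. The second index is treated in the same way, so
\begin{equation}\label{differences}
[L_{i+1,j}]-[L_{ij}]=\pm[R_i\times c],\qquad[L_{i,j+1}]-[L_{ij}]=\pm[c\times R_j].
\end{equation}
Here $c\times R_j$ lies over $t=-2$, and the signs do not depend on $i$ or $j$. It follows that $[L_{ij}]=a_i+b_j$ for suitable classes $a_i,b_j$. The matrix $(3\delta_{ij}-1)$ has vanishing row and column sums, so
\[
\sum_{i,j}(3\delta_{ij}-1)[L_{ij}]=0 .
\]
No coefficient is zero, and (\ref{good}) holds.

Next we compute the span of the $[L_{ij}]$. Near the fiber over $t=1$, the manifold $X$ is the smooth product of a neighborhood of the triangle in $S$ with a 2-torus. Hence
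\[
(R_i\times c)\cdot(R_l\times c^*)=\pm R_i\cdot R_l .
\]
For $i,l\in\{1,2\}$ the matrix $(R_i\cdot R_l)$ has diagonal entries $-2$ and off-diagonal entries $1$, so it is nondegenerate. The same holds over $t=-2$, and cycles over different points are disjoint. So the four classes $[R_i\times c]$ and $[c\times R_j]$ with $i,j\in\{1,2\}$ are independent. They lie in the span by (\ref{differences}). The form $\Omega$ vanishes on these cycles, while $\int_{L_{11}}\re\Omega>0$. The span therefore has dimension at least $5$. It is isotropic in the 10-dimensional space $H_3(X,\rr)$, so its dimension is exactly $5$.

\begin{proof}[Proof of Theorem \ref{example}]
Theorem \ref{main} gives a Type IIA structure on a conifold transition $Y$ of $X$ along the nine spheres. The surgery does not change the fundamental group. If $k$ spheres span a subspace of dimension $n$, then
\[
b_2(Y)=b_2(X)+k-n,\qquad b_3(Y)=b_3(X)-2n,
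\]
by \cite[Theorem 2.11]{STY}. With $k=9$, $n=5$ and (\ref{betti}), we get $b_2(Y)=35$ and $b_3(Y)=0$. A compact simply connected K\"ahler threefold with $c_1=0$ has a holomorphic volume form, and so has $b_3\ge2$.
\end{proof}

\subsection{The Type IIA flow}

The source-free Type IIA flow is
\[
\partial_t\varphi=d\Lambda d(|\varphi|^2*\varphi).
\]
By \cite{FPPZ}, on a compact manifold it has a unique short-time solution starting from any solution of (\ref{iia}), and its stationary points are K\"ahler Ricci-flat. Theorems \ref{main} and \ref{smoothing} supply initial data for this flow on the far side of a conifold transition.

On the manifold of Theorem \ref{example} the flow has no stationary point, so no solution converges to a Type IIA structure. For the manifolds of Smith-Thomas-Yau in Corollary \ref{nodal}, it is recorded as open in \cite{FiP2} whether they are K\"ahler. Convergence of the flow on one of them would prove that it is. We do not determine the long-time behavior there.

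\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).

\bibitem{CO} P. Candelas and X. de la Ossa, \emph{Comments on conifolds}, Nuclear Phys. B 342 (1990).

\bibitem{CGKM} L. F. Cavenaghi, L. Grama, L. Katzarkov and P. A. Muniz Martins, \emph{The cohomology of solvmanifold SYZ mirrors}, arXiv:2604.19303.

\bibitem{CKT} W.-y. Chuang, S. Kachru and A. Tomasiello, \emph{Complex/symplectic mirrors}, arXiv:hep-th/0510042.

\bibitem{CPY} T. Collins, S. Picard and S.-T. Yau, \emph{Stability of the tangent bundle through conifold transitions}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{CT} D. Conti and A. Tomassini, \emph{Special symplectic six-manifolds}, arXiv:math/0601002.

\bibitem{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book.

\bibitem{FPPZ} T. Fei, D. H. Phong, S. Picard and X. Zhang, \emph{Geometric flows for the Type IIA string}, Camb. J. Math. 9 (2021), arXiv:2011.03662.

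\bibitem{FP} T. Fei and S. Picard, \emph{Anomaly flow and T-duality}, Pure Appl. Math. Q. 17 (2021).

\bibitem{FiP1} J. Fine and D. Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, arXiv:0905.3237.

\bibitem{FiP2} J. Fine and D. Panov, \emph{The diversity of symplectic Calabi-Yau six-manifolds}, arXiv:1108.5944.

\bibitem{Fr} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986).

\bibitem{FLY} J. Fu, J. Li and S.-T. Yau, \emph{Balanced metrics on non-K\"ahler Calabi-Yau threefolds}, J. Differential Geom. 90 (2012).

\bibitem{Gr} M. Gross, \emph{Examples of special Lagrangian fibrations}, in Symplectic Geometry and Mirror Symmetry, World Scientific, 2001.

\bibitem{Hi} N. Hitchin, \emph{The geometry of three-forms in six dimensions}, J. Differential Geom. 55 (2000).

\bibitem{LTY} S.-C. Lau, L.-S. Tseng and S.-T. Yau, \emph{Non-K\"ahler SYZ mirror symmetry}, Comm. Math. Phys. 340 (2015).

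\bibitem{PR1} F. Podest\`a and A. Raffero, \emph{On the automorphism group of a symplectic half-flat 6-manifold}, arXiv:1802.09412.

\bibitem{PR2} F. Podest\`a and A. Raffero, \emph{Homogeneous symplectic half-flat 6-manifolds}, arXiv:1711.10346.

\bibitem{Sc} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).

\bibitem{Se} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003).

\bibitem{STY} I. Smith, R. P. Thomas and S.-T. Yau, \emph{Symplectic conifold transitions}, J. Differential Geom. 62 (2002), arXiv:math/0209319.

\bibitem{Ti} G. Tian, \emph{Smoothing 3-folds with trivial canonical bundle and ordinary double points}, in Essays on Mirror Manifolds, International Press, 1992.

\bibitem{TV} A. Tomassini and L. Vezzoni, \emph{On symplectic half-flat manifolds}, arXiv:math/0605788.

\bibitem{TY1} L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: I}, J. Differential Geom. 91 (2012).

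\bibitem{TY12} L.-S. Tseng and S.-T. Yau, \emph{Non-K\"ahler Calabi-Yau manifolds}, Proc. Sympos. Pure Math. 85 (2012).

\end{thebibliography}

\end{document}
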